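\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sm}{\mathcal{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A nonholonomic Shnirelman theorem]
{A nonholonomic Shnirelman theorem\\ and the least action principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a nonholonomic version of Shnirelman's approximation theorem. Fix a
bracket-generating distribution and a smooth path of volume forms on a closed
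connected manifold of dimension at least two. Then every measure of finite
action on horizontal curves with these time marginals is a limit, with
convergence of the action, of smooth horizontal flows which follow the path of
volume forms exactly.

Using the subriemannian heat equation, we deduce that every measure-preserving
map is the time-one-map of a divergence-free horizontal vector field, smooth
for $t<1$, whose action is bounded independently of the map. The infimum of
this action is the minimum in Brenier's relaxed variational problem, and it
satisfies a H\"older inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Moser's theorem \cite{Mo} says that a path of volume forms of constant total
volume is traced by a flow of diffeomorphisms. Khesin and Lee \cite{KL} showed
that the flow can be taken tangent to any given bracket-generating distribution
$\tau$, that is, to any distribution whose sections and their iterated Lie
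brackets span the tangent bundle. Their proof produces one distinguished flow.
In this paper we determine the closure of the set of \emph{all} such flows,
together with their kinetic energies. The answer is that the smooth horizontal
flows over a given path of volume forms approximate every statistical ensemble
of horizontal particle motions with the same densities, and do so with no loss
of energy.

The question is most interesting for the constant path, where the distinguished
flow does not move at all. One then deals with an incompressible fluid whose
velocity is confined to $\tau$, and asks which rearrangements this fluid can
perform and at what cost. Without the constraint this is Arnold's least action
problem \cite{Ar}. Brenier \cite{Br1} relaxed it by introducing generalized
flows, in which particles may split and cross. Shnirelman \cite{Sh1,Sh2} proved
for the cube of dimension at least three that generalized flows can be
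approximated by smooth ones, and that the group of volume-preserving
diffeomorphisms has finite diameter and satisfies a H\"older inequality.
Ambrosio and Figalli \cite{AF} extended the approximation to non-deterministic
final data. Schiffer and Zizza obtained the sharp exponent in the inequality
\cite{SZ1} and a version of it for the square \cite{SZ2}. In these works the
fluid may move in every direction.

In the nonholonomic setting, the conjecture of \cite{KL} that horizontal flows
reach all diffeomorphisms isotopic to the identity was proved by Agrachev and
Caponigro \cite{AC}, see also \cite{AT}. There the density along the flow is not
prescribed. Approximate controllability in volume-preserving groups is studied
in \cite{AK}, and the equations of a horizontal incompressible fluid in
\cite{TS}. The basic mechanism of controllability is to imitate Lie brackets by
fast oscillations. Its cost grows without bound as the accuracy improves, so it
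does not answer questions about least action.

We prove three results, for every bracket-generating distribution on every
closed connected manifold of dimension at least two. The first is the
approximation theorem just described (Theorem \ref{thm:main}). The second is a
uniform bound and a H\"older inequality for the least action of generalized
incompressible horizontal flows (Theorem \ref{thm:ineq}). The third says that
every measure-preserving map is reached exactly, by a divergence-free horizontal
field smooth for $t<1$, with action arbitrarily close to this least value
(Theorem \ref{thm:access}). No assumption is made on the growth vector or on
abnormal geodesics.

The proof of the first result merges two interpenetrating smooth flows into a
single one. The two phases are placed in thin alternating layers which slide
along each other, and the layers are reoriented from time to time at negligible
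cost. This needs only two horizontal directions. The brackets enter through the
sub-Laplacian, which removes the remaining error in the continuity equation.
Multiphase flows go back to Brenier \cite{Br2}, and lamination is a familiar
tool of convex integration, see e.g.\ \cite{MS}.

Two limitations should be stated at once. Shnirelman's approximating flows in
the cube are smooth up to the final time and end at a prescribed diffeomorphism.
We obtain either smoothness up to the final time or the exact endpoint. On
surfaces one cannot in general have both, and in higher dimensions we leave this
open. Also, our H\"older exponent is not claimed to be sharp. See Remark
\ref{rem:open}.

\section{Around Shnirelman's theorem}

\subsection{Classical and nonholonomic approximation theorems}

Let $M$ be a closed connected oriented manifold of dimension at least two, and
let $\tau$ be a smooth bracket-generating distribution of constant rank on $M$
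with a subriemannian metric. The rank is necessarily at least two, and the case
$\tau=TM$ is allowed. Vectors in $\tau$ are called \emph{horizontal}. We extend
the metric to a Riemannian one, with distance $d$. We also fix an arbitrary
volume form $\mu$ of total volume $1$. Divergences and $L^2$-norms refer to
$\mu$, and $\iint$ denotes integration over $[0,1]\times M$ against $dt\,\mu$.

Let $\Omega=C([0,1],M)$ with the uniform distance. The \emph{action} of a curve
is $A(\gamma)=\int_0^1|\dot\gamma|^2dt$ if $\gamma$ is absolutely continuous and
horizontal, and $+\infty$ otherwise. This function is lower semicontinuous and
has compact sublevel sets. For a finite measure $\eta$ on $\Omega$ put
$A(\eta)=\int A\,d\eta$. Then $A$ is lower semicontinuous for the weak
convergence of measures, and a sequence of bounded mass and action has a weakly
convergent subsequence. We say that $\eta_j\to\eta$ \emph{in action} if
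$\eta_j\to\eta$ weakly and $A(\eta_j)\to A(\eta)$. By semicontinuity, the last
condition may be replaced by $\limsup A(\eta_j)\le A(\eta)$.

\begin{defn}
A \emph{density} is a smooth positive function $\rho$ on $[0,1]\times M$ such
that $\int_M\rho_t\,\mu$ does not depend on $t$. A \emph{generalized flow over
$\rho$} is a measure $\eta$ on $\Omega$ with $A(\eta)<\infty$, whose image under
$\gamma\mapsto\gamma(t)$ is $\rho_t\mu$ for every $t$.

A \emph{Moser flow over $\rho$} is the flow $\phi_t$ of a smooth non-autonomous
horizontal vector field $V$ with
\begin{equation}\label{eq:cont}
\partial_t\rho+\di(\rho V)=0,
\end{equation}
or equivalently with $\phi_{t*}(\rho_0\mu)=\rho_t\mu$. Its \emph{law} is the
image of $\rho_0\mu$ under $x\mapsto(\phi_t(x))_{t\in[0,1]}$. This is a
generalized flow over $\rho$ of action $\iint\rho|V|^2$. Flows over
$\rho\equiv1$ are called \emph{incompressible}.
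\end{defn}

\begin{thm}\label{thm:main}
For any density $\rho$, every generalized flow over $\rho$ is a limit in action
of laws of Moser flows over $\rho$.
\end{thm}

For comparison we recall the classical statement, which will not be used.

\begin{thm}[\cite{Sh2}, see also \cite{AF}]
In the Euclidean cube of dimension at least three, every generalized
incompressible flow joining the identity to a volume-preserving diffeomorphism
$h$ is a limit in action of smooth incompressible flows joining the identity
to $h$.
\end{thm}

\begin{rem}
The converse to Theorem \ref{thm:main} is immediate: a weak limit of Moser flows
over $\rho$ with bounded action is a generalized flow over $\rho$. So the theorem
describes all such limits. It fails on the circle, where a flow preserves the
cyclic order of particles.
\end{rem}

\subsection{The sub-Laplacian and Moser flows}

Let $\nabla^\tau u$ be the orthogonal projection of $\nabla u$ to $\tau$, and let
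$\Delta^\tau=\di\nabla^\tau$. We need the following known facts.

\begin{prop}\label{prop:hypo}
a) The operator $R=\nabla^\tau(\Delta^\tau)^{-1}$ maps smooth functions of zero
mean continuously to smooth horizontal fields, and $\di Rf=f$. There are $C$ and
$k_0$ such that
\[
\|Rf\|_{L^2}\le C\|f\|_{L^2},\qquad \|Rf\|_{C^0}\le C\|f\|_{C^{k_0}}.
\]

b) The kernel $p_t(x,z)$ of $e^{t\Delta^\tau}$ is smooth, positive and symmetric
for $t>0$, and $p_t(x,\cdot)\mu$ is a probability measure tending to $\delta_x$
as $t\to0$. There are $C,N$ such that $\|p_t\|_{C^1(M\times M)}\le Ct^{-N}$ for
$t\le1$. As $t\to\infty$, $p_t\to1$ exponentially fast with all derivatives.
\end{prop}

Indeed, H\"ormander's estimate \cite{Ho} reads
$\|u\|_{H^{s+s_0}}\le C_s(\|\Delta^\tau u\|_{H^s}+\|u\|_{H^s})$ for some $s_0>0$.
It shows that $\Delta^\tau$ has discrete spectrum and that each $C^k$-norm is
bounded by $C\|(1-\Delta^\tau)^lu\|_{L^2}$ for suitable $C,l$. The kernel of
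$\Delta^\tau$ consists of constants by the Chow--Rashevsky theorem. The estimates
in a) and b) then follow from the spectral theorem, and the positivity of $p_t$
from Bony's maximum principle \cite{Bo}. The solvability statement in a) is the
one behind the nonholonomic Moser theorem of \cite{KL}: the flux
\[
m^0=-R\,\partial_t\rho
\]
defines a Moser flow over $\rho$, with velocity $m^0/\rho$.

Denote by $\Sm(\rho)$ the set of limits in action of laws of Moser flows over
$\rho$. By a diagonal argument, \emph{$\Sm(\rho)$ is closed under convergence in
action.} We call a field \emph{piecewise smooth} if it is smooth on $I\times M$
for each closed interval $I$ of a finite partition of $[0,1]$.

\begin{lem}\label{lem:piece}
The law of a piecewise smooth horizontal field $V$ satisfying \eqref{eq:cont}
belongs to $\Sm(\rho)$.
\end{lem}

\begin{proof}
The field $\rho V-m^0$ is divergence-free. Multiply it by a smooth function of
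$t$, with values in $[0,1]$, which vanishes near the partition points and equals
$1$ outside a set of small measure. This gives Moser flows over $\rho$ whose
velocities are uniformly bounded in $C^1(M)$ and coincide with $V$ outside that
set of times. These flows converge uniformly, and so do their actions.
\end{proof}

\subsection{Proof of the approximation theorem}

The proof rests on two propositions, which are established in the next two
sections.

\begin{prop}\label{prop:mix}
Every generalized flow over $\rho$ is a limit in action of finite sums
$\eta^1+\dots+\eta^K$, where $\eta^a$ is the law of a Moser flow over a density
$\rho^a$ and $\rho^1+\dots+\rho^K=\rho$.
\end{prop}

\begin{prop}\label{prop:merge}
If $\eta^1,\eta^2$ are laws of Moser flows over $\rho^1,\rho^2$, then
$\eta^1+\eta^2\in\Sm(\rho^1+\rho^2)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Sm(\rho)$ is closed, it suffices to show that it contains the sums in
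Proposition \ref{prop:mix}. We use induction on $K$, the case $K=1$ being
trivial. The sum $\eta^1+\dots+\eta^{K-1}$ is a limit in action of laws $\zeta_j$
of Moser flows over $\rho-\rho^K$. By Proposition \ref{prop:merge} we have
$\zeta_j+\eta^K\in\Sm(\rho)$, and these measures converge in action to the whole
sum.
\end{proof}

\section{Generalized flows as mixtures of smooth phases}

\begin{proof}[Proof of Proposition \ref{prop:mix}]
Let $\eta$ be a generalized flow over $\rho$. We may assume that its mass is $1$.

1) Fix $\e>0$. Split $\Omega$ into Borel sets $\Omega_1,\dots,\Omega_K$ so that
$\eta(\Omega_1)\le\e$ and the other sets are nonempty and have diameter at most
$\e$. The time marginals of $\eta|_{\Omega_a}$ have the form $\sigma^a_t\mu$,
where $\sigma^a\ge0$ and $\sum_a\sigma^a=\rho$. Define the flux $q^a$ by
\[
\iint\langle q^a,Z\rangle
=\int_{\Omega_a}\int_0^1\langle\dot\gamma(t),Z(t,\gamma(t))\rangle\,dt\,d\eta(\gamma)
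\]
for all continuous vector fields $Z$. It is horizontal, it satisfies
$\partial_t\sigma^a+\di q^a=0$ in the sense of distributions, and by the
Cauchy--Schwarz inequality
\[
\iint\frac{|q^a|^2}{\sigma^a}\le A(\eta|_{\Omega_a}).
\]
In particular $q^a\in L^2$. For $0<\lambda<1$ put
\[
\bar\sigma^a=(1-\lambda)\sigma^a+\frac{\lambda}{K}\rho,\qquad
\bar q^a=(1-\lambda)q^a+\frac{\lambda}{K}m^0 .
\]
These pairs also satisfy the continuity equation. The functions $\bar\sigma^a$
add up to $\rho$ and are bounded below by a positive constant. By convexity of
$|q|^2/\sigma$,
\begin{equation}\label{eq:conv}
\iint\frac{|\bar q^a|^2}{\bar\sigma^a}\le A(\eta|_{\Omega_a})+C\lambda .
\end{equation}

2) Now we smooth the phases, keeping them horizontal and keeping their total
density. Extend $\rho,\bar\sigma^a$ evenly and $\bar q^a$ oddly to
$t\in\R/2\Z$. The continuity equation persists, because $\bar\sigma^a$ is weakly
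continuous in $t$. Let $\Delta=\di\nabla$ be the elliptic Laplacian, and let
$S_\delta$ be the composition of $e^{\delta\Delta}$ with a standard mollifier in
$t$ at scale $\delta$. This operator preserves positivity and constants, and
commutes with $\partial_t$ and with integration over $M$.

Choose smooth horizontal fields $X_1,\dots,X_r$ spanning $\tau$ at every point,
and write $\bar q^a=\sum_i c_i^aX_i$ with $c_i^a\in L^2$. On $[0,1]\times M$ set
\[
\rho^a_\delta=S_\delta\bar\sigma^a+\frac{\rho-S_\delta\rho}{K},\qquad
q^a_\delta=\sum_i(S_\delta c_i^a)X_i .
\]
For small $\delta$ the $\rho^a_\delta$ are densities, bounded above and below by
positive constants independent of $\delta$, and their sum is $\rho$. With
$D_ic=\di(cX_i)$, the error in the continuity equation is
\[
f^a_\delta:=\partial_t\rho^a_\delta+\di q^a_\delta
=\sum_i[D_i,S_\delta]c_i^a+\frac{\partial_t(\rho-S_\delta\rho)}{K}.
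\]
It has zero mean for every $t$, and it tends to $0$ in $L^2$. For the last term
this holds because the extended $\rho$ is Lipschitz. For the commutators it is
Friedrichs' lemma. Namely, $[D_i,\Delta]$ maps $H^1$ to $H^{-1}$, so the formula
\[
[D_i,e^{\delta\Delta}]=\int_0^\delta e^{(\delta-s)\Delta}[D_i,\Delta]e^{s\Delta}ds
\]
bounds the $L^2$ operator norm by $C\int_0^\delta(\delta-s)^{-1/2}s^{-1/2}ds=C\pi$,
while on smooth functions the commutator tends to zero.

Thus $m^a_\delta=q^a_\delta-Rf^a_\delta$ is the flux of a Moser flow over
$\rho^a_\delta$. By Proposition \ref{prop:hypo} we have
$(\rho^a_\delta,m^a_\delta)\to(\bar\sigma^a,\bar q^a)$ in $L^2$. Because of the
bounds on the densities, the actions of these flows tend to the left-hand side
of \eqref{eq:conv}.

3) Let $\lambda_j\to0$, and let $\delta_j\to0$ sufficiently fast. We obtain Moser
flows with laws $\eta^a_j$, whose densities add up to $\rho$ and converge to
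$\sigma^a$ in $L^2$, and
\[
\limsup_j\sum_aA(\eta_j^a)\le A(\eta).
\]
Along a subsequence, $\eta_j^a$ converges weakly to a measure $\zeta^a$. Its time
marginals are $\sigma^a_t\mu$ for almost all $t$, and hence by continuity for
all $t$. For $a\ge2$ choose $\gamma_a\in\Omega_a$. The measure $\sigma_t^a\mu$ is
supported in the closed $\e$-ball about $\gamma_a(t)$. Therefore $\zeta^a$, like
$\eta|_{\Omega_a}$, is supported in the closed $\e$-ball about $\gamma_a$ in
$\Omega$. The two measures have the same mass, also for $a=1$. It follows that
\[
\Big|\int g\,d\Big(\sum_a\zeta^a-\eta\Big)\Big|\le4\e
\]
for every $1$-Lipschitz function $g$ on $\Omega$ with $|g|\le1$. Such functions
metrize weak convergence, so it remains to let $\e\to0$.
\end{proof}

\section{Merging two phases}

\subsection{The relative flux}

Let $V^1,V^2$ be the velocities of the two flows in Proposition
\ref{prop:merge}. Introduce the total density, the mean velocity and the
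\emph{relative flux}
\[
\rho=\rho^1+\rho^2,\qquad V=\frac{\rho^1V^1+\rho^2V^2}{\rho},\qquad
J=\rho^1(V^1-V).
\]
Then $(\rho,V)$ satisfies \eqref{eq:cont}, and
\begin{equation}\label{eq:two}
\partial_t\rho^1+\di(\rho^1V+J)=0,\qquad
V^1=V+\frac{J}{\rho^1},\qquad V^2=V-\frac{J}{\rho^2}.
\end{equation}
We fix $\rho$, $V$ and the initial value $\rho^1_0$ for the whole section, and
let $J$ vary. A piecewise smooth horizontal field $J$ is \emph{admissible} if the
solution $\rho^1$ of the linear equation in \eqref{eq:two} satisfies
$0<\rho^1<\rho$. In this case \eqref{eq:two}, with $\rho^2=\rho-\rho^1$, defines
two flows. The sum $\eta[J]$ of their laws is a generalized flow over $\rho$, and
\begin{equation}\label{eq:act}
A(\eta[J])=\iint\big(\rho|V|^2+w|J|^2\big),\qquad
w=\frac1{\rho^1}+\frac1{\rho^2}.
\end{equation}

\begin{lem}\label{lem:stab}
Let $J$ be admissible. Suppose that piecewise smooth horizontal fields $J_j$ are
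bounded in $C^3(M)$, uniformly in $t$ and $j$, and converge to $J$ weakly in
$L^2([0,1]\times M)$. Then $J_j$ is admissible for large $j$, the corresponding
weights $w_j$ converge uniformly to $w$, and $\eta[J_j]\to\eta[J]$ weakly.
\end{lem}

\begin{proof}
Integration along the flow of $V$ shows that the solutions $\rho^1_j$ are bounded
in $C^2(M)$, and their time derivatives in $C^1(M)$. By the Arzel\`a--Ascoli
theorem and uniqueness for \eqref{eq:two}, they converge uniformly to $\rho^1$.
The velocities $V^i_j$ are then bounded in $C^1(M)$ and converge weakly to $V^i$.
Their flows converge uniformly, by the usual averaging lemma for ordinary
differential equations \cite[Lemma 8.10]{AS}.
\end{proof}

We say that a function $\theta_t$ is \emph{transported} if
$\partial_t\theta+d\theta(V)=0$. Fix an embedding of $M$ into a Euclidean space.
By a \emph{linear function} on $M$ we mean the restriction of a linear function
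on that space.

\begin{lem}\label{lem:generic}
Let $\psi$ be a diffeomorphism of $M$, and let $f,g$ be smooth functions with
$\nabla^\tau g\ne0$ almost everywhere. For almost every linear function $\ell$,
the vectors $\nabla^\tau((f+\ell)\circ\psi)$ and $\nabla^\tau g$ are linearly
independent almost everywhere. In particular, the first of them is nonzero almost
everywhere for almost every $\ell$, and such a function $g$ always exists.
\end{lem}

\begin{proof}
For each $x$, the map $\ell\mapsto\nabla^\tau((f+\ell)\circ\psi)(x)$ is an affine
surjection onto $\tau_x$. Since $\dim\tau_x\ge2$, the preimage of a line, and of
the origin, has measure zero. Apply Fubini's theorem.
\end{proof}

\subsection{Laminar flows}

Two phases can slide past each other in layers if their relative flux is tangent
to the layers. We first arrange this on short intervals of time.

\begin{defn}\label{def:lam}
An admissible field $J$ is \emph{laminar} if $[0,1]$ is divided into finitely
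many intervals, which are alternately \emph{sliding intervals} and \emph{pauses},
the first being a sliding interval and the last a pause, so that the following
holds. On each pause $J=0$. On each sliding interval $I$ the field $J$ is smooth,
and there is a smooth transported function $\theta$ on $I\times M$ such that
\begin{enumerate}
\item[(i)] $d\theta_t(J_t)=0$, and $\nabla^\tau\theta\neq0$ on $\supp J\subset I\times M$;
\item[(ii)] at both ends of $I$, $\nabla^\tau\theta_t\ne0$ almost everywhere on $M$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:lam}
For every smooth admissible $J$, the measure $\eta[J]$ is a limit in action of
measures $\eta[J']$ with $J'$ laminar.
\end{lem}

\begin{proof}
1) Call an autonomous horizontal field $L$ \emph{elementary} if there is a
function $\theta\in C^\infty(M)$ with $d\theta(L)=0$ and $\nabla^\tau\theta\ne0$
on $\supp L$. Suppose that a horizontal field $X$ does not vanish at $x$. Since
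the rank of $\tau$ is at least two, a flow box for $X$ provides a first integral
$\theta$ of $X$ near $x$ with $\nabla^\tau\theta\ne0$. Hence $fX$ is elementary
for all $f$ supported in a small neighborhood of $x$. A finite sum of elementary
fields with disjoint supports is elementary too.

This has two consequences for an arbitrary smooth horizontal field $L$. First,
by a fixed partition of unity and fixed local orthonormal frames of $\tau$, the
field $L$ is a sum of $m_0$ elementary fields, each bounded pointwise by $|L|$.
The number $m_0$ does not depend on $L$. Second, the set $\{L\ne0\}$ can be
filled, up to arbitrarily small measure, by finitely many disjoint compact sets,
each lying in one of the above neighborhoods for $X=L$. So there are cutoffs
$0\le\chi\le1$ for which $\chi L$ is elementary and $L-\chi L$ is arbitrarily
small in $L^2$. Combining the two statements, for every $\beta>0$ we can write
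\begin{equation}\label{eq:elem}
L=L_0+L_1+\dots+L_{m_0},\qquad |L_0|\le|L|,\qquad
\|L_m\|_{L^2}\le\beta\quad(m\ge1),
\end{equation}
with all $L_m$ elementary.

2) By Lemma \ref{lem:stab} and \eqref{eq:act}, we may replace $J$ by a field
which is piecewise constant in time. Decompose each of its finitely many values
$L$ as in \eqref{eq:elem}, with $\beta$ small. Put $\lambda_m=\beta$ for $m\ge1$
and $\lambda_0=1-(m_0+1)\beta$. Cut the interval on which $J=L$ into pieces of
length at most $h$. In each piece place sliding intervals of relative lengths
$\lambda_0,\dots,\lambda_{m_0}$, each followed by a pause. The pauses take up the
remaining fraction $\beta$ of the piece.

Consider the sliding interval $[t',t'']$ with index $m$, and let $\theta^m$ be a
function associated with $L_m$. Let $\theta$ be the transported function with
$\theta_{t'}=\theta^m+\ell$, where $\ell$ is a linear function of norm at most
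$h$. By Lemma \ref{lem:generic}, we can choose $\ell$ so that condition (ii)
holds. On this interval define
\[
J'=\frac1{\lambda_m}\Big(L_m-
\frac{d\theta(L_m)}{|\nabla^\tau\theta|^2}\,\nabla^\tau\theta\Big)
\]
near $\supp L_m$, and $J'=0$ elsewhere. Since $\theta_t=\theta^m+O(h)$ in
$C^4(M)$, for small $h$ this is a smooth field satisfying (i), and it differs
from $L_m/\lambda_m$ by $O(h)$ in $C^3(M)$. On the pauses set $J'=0$.

As $h\to0$ with $\beta$ fixed, $J'$ is bounded in $C^3(M)$ and tends weakly to
$J$. Thus Lemma \ref{lem:stab} applies. For the weight $w'$ of $J'$ we get
\[
\limsup_{h\to0}\iint w'|J'|^2\le\frac1{\lambda_0}\iint w|J|^2+m_0\,\beta\max w .
\]
Letting $\beta\to0$ completes the proof.
\end{proof}

\subsection{Horizontal control of fast variables}

Write $\T=\R/\Z$. The next lemma realizes a motion on $M\times\T^k$ by a Moser
flow on $M$. The coordinates on the torus become the values of rapidly
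oscillating functions.

\begin{lem}\label{lem:fast}
Let $I$ be a closed interval, let $k\in\{1,2\}$, and let
$\Theta=(\theta^1,\dots,\theta^k)$ be smooth transported functions on
$I\times M$. Denote by $\mathcal U\subset I\times M$ the set where the vectors
$\nabla^\tau\theta^j$ are linearly independent. Let $F(t,x,\xi)\in\tau_x$ and
$B(t,x,\xi)\in\R^k$ be smooth, with compact support in $\mathcal U\times\T^k$ and
with zero mean in $\xi$. Assume that
\begin{equation}\label{eq:FB}
d\Theta(F)=0,\qquad \di_xF+\di_\xi B=0 .
\end{equation}
Then for $0<\delta\le1$ there are smooth horizontal fields $W^\delta$ on
$I\times M$, satisfying \eqref{eq:cont}, such that uniformly
\begin{equation}\label{eq:W}
W^\delta(t,x)=V+\rho^{-1}F\big(t,x,\Theta_t(x)/\delta\big)+O(\delta).
\end{equation}
Moreover, for any trajectory $x(t)$ of $W^\delta$, the lifted curve
$\big(x(t),\Theta_t(x(t))/\delta\big)$ in $M\times\T^k$ stays $O(\delta)$-close
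to the solution, with the same initial point, of the \emph{model system}
\begin{equation}\label{eq:model}
\dot x=V+F/\rho,\qquad \dot\xi=B/\rho .
\end{equation}
\end{lem}

\begin{proof}
On $\mathcal U$ choose smooth horizontal fields $Y_i$ with
$d\theta^j(Y_i)=\delta_{ij}$. For $G=G(t,x,\xi)$ write
$G^\delta=G(t,x,\Theta/\delta)$. If $G$ is a vector field on $M$ depending on
$(t,\xi)$, then
\[
\di G^\delta=(\di_xG)^\delta+\delta^{-1}\big(\di_\xi\,d\Theta(G)\big)^\delta .
\]
Define
\[
G_0=F,\qquad G_1=\sum_jB^jY_j,\qquad
G_{l+1}=-\sum_j\big(\partial_{\xi_j}\Delta_\xi^{-1}\di_xG_l\big)\,Y_j\quad(l\ge1).
\]
By induction, each $G_l$ is horizontal, has zero mean in $\xi$, and has compact
support in $\mathcal U\times\T^k$. Hence the recursion makes sense and $G_l$
extends smoothly by zero. We have $d\Theta(G_0)=0$ and
$\di_\xi d\Theta(G_{l+1})=-\di_xG_l$ for all $l\ge0$. Therefore, with
$l_0=k_0+2$,
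\[
f:=\di\sum_{l=0}^{l_0}\delta^lG_l^\delta=\delta^{l_0}(\di_xG_{l_0})^\delta .
\]
The function $f$ has zero mean on $M$, and $\|f\|_{C^{k_0}}=O(\delta^2)$. By
Proposition \ref{prop:hypo}, the horizontal field
$E=\sum_{l\le l_0}\delta^lG_l^\delta-Rf$ is divergence-free and equals
$F^\delta+\delta G_1^\delta+O(\delta^2)$ uniformly. Put $W^\delta=V+E/\rho$. Then
\eqref{eq:cont} and \eqref{eq:W} hold. Since $\Theta$ is transported, along a
trajectory of $W^\delta$ we have
\[
\frac{d}{dt}\,\frac{\Theta}{\delta}=\frac{d\Theta(E)}{\delta\rho}
=\frac{B^\delta}{\rho}+O(\delta).
\]
So the lifted curve solves \eqref{eq:model} up to an error $O(\delta)$, and
Gronwall's inequality finishes the proof.
\end{proof}

If $d\Theta_t$ has rank $k$ almost everywhere for one $t$, the same is true for
all $t\in I$. In that case the fast variables are equidistributed: as
$\delta\to0$,
\begin{equation}\label{eq:equi}
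\big(\id,\Theta_t/\delta\big)_*(\rho_t\mu)\longrightarrow\rho_t\mu\otimes d\xi
\quad\text{weakly on }M\times\T^k .
\end{equation}
Indeed, for $g\in C(M)$ the measure $\Theta_{t*}(g\mu)$ on $\R^k$ is absolutely
continuous, and so its Fourier transform vanishes at infinity.

\subsection{Proof of Proposition \ref{prop:merge}}

By Lemma \ref{lem:lam}, it is enough to show that $\eta[J]\in\Sm(\rho)$ when $J$
is laminar. Fix such a $J$, together with $\rho^i$ and $V^i$, and put
$c=\rho^1/\rho$. Fix a small $\e>0$. Constants $C$ below do not depend on $\e$ or
$\delta$.

For $\xi\in\T$ let $|\xi|$ be the distance to $0$. We say that $(x,\xi)$ has
\emph{color} $1$ at time $t$ if $|\xi|<c(t,x)/2$, and color $2$ if
$|\xi|>c(t,x)/2$. We divide $[0,1]$ into \emph{stages}, namely the sliding
intervals and the two halves of each pause. On each stage we construct data
$(\Theta,F,B)$ for Lemma \ref{lem:fast}, with $d\Theta$ of rank $k$ almost
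everywhere. The color is read from the first component of $\xi$ at the beginning
of the stage, and from the last component at its end. The data will have the
following property.

\smallskip
\noindent$(*)$ \emph{There are disjoint open sets
$\mathcal O^1,\mathcal O^2\subset M\times\T^k$, whose union has a complement of
measure at most $C\e$, with the following property. A solution of
\eqref{eq:model} starting in $\mathcal O^i$ has color $i$ at both ends of the
stage, and its projection to $M$ is a trajectory of $V^i$.}
\smallskip

1) \emph{A sliding interval.} Take $k=1$ and $\Theta=\theta$ from Definition
\ref{def:lam}. Choose smooth even functions $a_1,a_2:\T\to[0,3]$ of integral $1$
such that $a_1+a_2>0$ and
\[
a_2(s)=0\ \text{ for }|s|\le\tfrac14-\e,\qquad
a_1(s)=0\ \text{ for }|s|\ge\tfrac14+\e .
\]
The parameter $s$ labels the layers. Give the layer $s$ the density and velocity
\[
\varrho=a_1(s)\rho^1+a_2(s)\rho^2,\qquad
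U=\frac{a_1(s)\rho^1V^1+a_2(s)\rho^2V^2}{\varrho}.
\]
For each $s$ these satisfy the continuity equation. Thus the system $\dot x=U$,
$\dot s=0$ on $M\times\T$ transports the measure $\varrho\,\mu\,ds$. Change the
variable $s$ to
\[
\xi=\Xi(t,x,s)=c\int_0^sa_1+(1-c)\int_0^sa_2 .
\]
This is an odd diffeomorphism of $\T$, and $\rho\,d\xi=\varrho\,ds$. In the
variables $(x,\xi)$ the system takes the form \eqref{eq:model}, with
\[
F=\rho(U-V)=\frac{\rho}{\varrho}(a_1-a_2)J,\qquad
B=\rho\,\big(\partial_t\Xi+d_x\Xi(U)\big).
\]
We check the hypotheses of Lemma \ref{lem:fast}. The system transports
$\rho\,\mu\,d\xi$, so $\partial_t\rho+\di_x(\rho V+F)+\partial_\xi B=0$. Together
with \eqref{eq:cont} and $d\theta(J)=0$, this gives \eqref{eq:FB}. Next,
$\int F\,d\xi=J\int(a_1-a_2)\,ds=0$, and $B$ is odd in $\xi$. Finally, outside
$\supp J$ we have $U=V$ and the function $c$ is transported, so both $F$ and $B$
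vanish there.

Let $\mathcal O^1=\{|s|<\frac14-\e\}$ and $\mathcal O^2=\{|s|>\frac14+\e\}$. On
the first set $U=V^1$ and $|\Xi|<c/2$. On the second, $U=V^2$ and $|\Xi|>c/2$.
Since $s$ is conserved, $(*)$ holds. Also, by convexity, at each $(t,x)$ we have
\begin{equation}\label{eq:cost}
\int_\T\rho\,|V+F/\rho|^2d\xi=\int_\T\varrho\,|U|^2ds\le\rho^1|V^1|^2+\rho^2|V^2|^2 .
\end{equation}

2) \emph{A pause $[t',t'']$.} Here $V^1=V^2=V$ and $c$ is transported. Let
$\theta$ and $\tilde\theta$ be the functions of the preceding and the following
sliding intervals, extended to the pause as transported functions. For the last
pause, take any transported $\tilde\theta$ with $\nabla^\tau\tilde\theta_1\ne0$
almost everywhere. By Lemma \ref{lem:generic} there is a transported function
$\ell$ such that $\nabla^\tau\theta,\nabla^\tau\ell$ are independent almost
everywhere at time $t'$, while $\nabla^\tau\ell,\nabla^\tau\tilde\theta$ are
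independent almost everywhere at time $t''$. We take $k=2$, with
$\Theta=(\theta,\ell)$ on the first half of the pause and
$\Theta=(\ell,\tilde\theta)$ on the second. On each half we pass the color from
the first function to the second by a quarter turn of the torus. (Similar
rotations of squares are used in constructions of mixing flows \cite{YZ}.)

There is a smooth Hamiltonian field $b$ on $\T^2$ whose time-one-map equals
$(\xi_1,\xi_2)\mapsto(-\xi_2,\xi_1)$ on an open set $Q$ of measure at least
$1-\e$. To see this, let $\mathsf a(\xi)$ be the area enclosed by the level curve
of $\xi_1^{2q}+\xi_2^{2q}$ through $\xi\in\R^2\setminus\{0\}$, with $q$ a large
integer. All orbits of the Hamiltonian $\mathsf a/4$ have period $4$. By
symmetry, its time-one-map is a quarter turn, in the required direction after a
choice of sign. Now replace $\mathsf a/4$ by a function of $\mathsf a$ that agrees
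with it on most of the square $(-\frac12,\frac12)^2$, and is constant near the
origin and near the boundary of the square.

Consider the first half of the pause. Choose a transported cutoff $0\le\chi\le1$
whose support at time $t'$ lies in the set where $\nabla^\tau\theta$ and
$\nabla^\tau\ell$ are independent, and which equals $1$ on an open set with
complement of measure at most $\e$. Independence on $\supp\chi$ persists for a
short time. Let $\omega(t)$ be a smooth function of integral $1$ supported in that
short time interval, and put
\[
F=0,\qquad B=\rho\,\omega(t)\chi(t,x)\,b(\xi).
\]
The hypotheses of Lemma \ref{lem:fast} hold. In the model system $\dot x=V$, so
$c$ and $\chi$ are conserved. If initially $\chi=1$ and $\xi\in Q$, then the final
value of $\xi_2$ is the initial value of $\xi_1$. Discarding the null set
$\{|\xi_1|=c/2\}$, we obtain $(*)$. The second half is treated in the same way,
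with $\omega$ supported near $t''$. The two outer terms of \eqref{eq:cost} are
equal on a pause.

3) \emph{Assembling the stages.} Apply Lemma \ref{lem:fast} on every stage, with
the same $\delta$. We get a piecewise smooth horizontal field $W^\delta$
satisfying \eqref{eq:cont}. Its law $\zeta^\delta$ lies in $\Sm(\rho)$ by Lemma
\ref{lem:piece}. By \eqref{eq:W}, \eqref{eq:equi} and \eqref{eq:cost},
\begin{equation}\label{eq:limsup}
\limsup_{\delta\to0}A(\zeta^\delta)\le A(\eta[J]).
\end{equation}

At the common endpoint of two stages, the last component of $\Theta$ for the
earlier stage coincides with the first component for the later one. So each
particle of the flow of $W^\delta$ is assigned the same color by both stages,
through its lift $(x,\Theta/\delta)$.

On each stage replace $\mathcal O^i$ by a relatively compact open subset of almost
the same measure. For small $\delta$, Lemma \ref{lem:fast} shows that a particle
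whose lift starts in this subset keeps the color $i$ at the end of the stage, and
stays $O(\delta)$-close to a trajectory of $V^i$. At the beginning of every stage
the particles are distributed \emph{exactly} according to $\rho_t\mu$. Hence, by
\eqref{eq:equi}, those whose lifts start in neither subset have mass at most
$C\e+o(1)$. The number of stages depends only on $J$. Thus, outside a set of mass
$C\e+o(1)$, every particle keeps its initial color $i$ through all the stages. By
Gronwall's inequality it then stays $O(\delta)$-close, on all of $[0,1]$, to the
trajectory of $V^i$ with the same initial point.

By \eqref{eq:equi} again, the initial distribution of the particles of color $i$
tends weakly to $\rho^i_0\mu$. Consequently
\[
\limsup_{\delta\to0}\Big|\int g\,d(\zeta^\delta-\eta[J])\Big|\le C\e
\]
for all $1$-Lipschitz $g$ with $|g|\le1$, and the estimate is uniform in $g$.
Since $\e$ is arbitrary, this and \eqref{eq:limsup} give
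$\eta[J]\in\Sm(\rho)$. This proves Proposition \ref{prop:merge}, and with it
Theorem \ref{thm:main}. \qed

\section{The subriemannian geometry of incompressible flows}

\subsection{The least action}

A \emph{coupling} is a probability measure $\kappa$ on $M\times M$ with both
marginals equal to $\mu$. Define
\[
\D(\kappa)=\inf A(\eta)^{1/2},
\]
where the infimum is over generalized incompressible flows for which
$(\gamma(0),\gamma(1))$ has distribution $\kappa$. This is the nonholonomic form
of Brenier's problem. By compactness the infimum is attained when it is finite.
A measure-preserving Borel map $T:M\to M$, invertible or not, defines the
coupling $\kappa_T=(\id,T)_*\mu$, and we write $\D(T)=\D(\kappa_T)$.

For a volume-preserving diffeomorphism $\phi$, let $\dist^\tau(\id,\phi)$ be the
infimum of $(\iint|V|^2)^{1/2}$ over incompressible Moser flows with
time-one-map $\phi$. This is the $L^2$-Carnot--Carath\'eodory distance on the
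group of volume-preserving diffeomorphisms, and it may be infinite.

\begin{thm}\label{thm:ineq}
There are constants $C,\alpha>0$, depending only on the subriemannian manifold
and on $\mu$, such that for every coupling $\kappa$
\[
\D(\kappa)\le C\Big(\int d(x,y)^2\,d\kappa\Big)^{\alpha/2}.
\]
In particular, $\D$ is finite and bounded.
\end{thm}

The right-hand side involves the Riemannian distance $d$, so the inequality also
holds for the larger subriemannian distance. Together with Theorem
\ref{thm:main} it identifies the relaxation of $\dist^\tau$.

\begin{cor}\label{cor:relax}
Every coupling $\kappa$ is a weak limit of couplings $\kappa_{\phi_j}$, where the
$\phi_j$ are time-one-maps of smooth divergence-free horizontal fields and
$\dist^\tau(\id,\phi_j)\to\D(\kappa)$. For any sequence of volume-preserving
diffeomorphisms with $\kappa_{\phi_j}\to\kappa$ one has
$\liminf\dist^\tau(\id,\phi_j)\ge\D(\kappa)$.
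\end{cor}

\begin{proof}
The second statement follows from compactness and lower semicontinuity of the
action. For the first, apply Theorem \ref{thm:main} to a minimizer for
$\D(\kappa)$, and use the second statement for the lower bound.
\end{proof}

\subsection{The nonholonomic heat equation}

The symmetry of the heat kernel means that the spreading of all the particles by
the heat equation is an incompressible motion. Its action is controlled by the
dissipation of the entropy. Heat kernels play a related role in the entropic
version of Brenier's problem \cite{ACLZ}.

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
1) Write $p^x_s=p_s(x,\cdot)$, and consider the mean entropy and the mean Fisher
information
\[
H(s)=\int_{M\times M}p_s\log p_s,\qquad
\mathcal I(s)=\int_{M\times M}\frac{|\nabla^\tau_zp_s(x,z)|^2}{p_s(x,z)},
\]
both taken with respect to $\mu\otimes\mu$. The heat equation gives
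$H'=-\mathcal I$. By Jensen's inequality and Proposition \ref{prop:hypo}, we have
$0\le H(s)\le C\log(2/s)$ for $s\le1$. Hence
$\int_s^{2s}\mathcal I^{1/2}\le(sH(s))^{1/2}$. Summing over dyadic intervals, and
using the exponential decay for large $s$, we obtain
\begin{equation}\label{eq:fisher}
\int_0^t\mathcal I^{1/2}\le Ct^{1/3}\quad(t\le1),\qquad
\int_0^\infty\mathcal I^{1/2}<\infty .
\end{equation}

2) Fix $t,\e\in(0,1]$ and put $d_\kappa=(\int d^2\,d\kappa)^{1/2}$. For each pair
$(x,y)$ we join $\delta_x$ to $\delta_y$ by a path of positive probability
densities in five pieces. The first three pieces, with their horizontal fluxes,
are as follows:
\[
\begin{array}{l|l|l}
\text{parameter}&\text{density}&\text{flux}\\ \hline
0<s\le t& p_s^x& -\nabla^\tau p^x_s\\[2pt]
t\le s<\infty& (1-\e)p_t^x+\e p_s^x& -\e\nabla^\tau p^x_s\\[2pt]
0\le s\le1& (1-\e)\big((1-s)p_t^x+sp_t^y\big)+\e& (1-\e)R(p_t^x-p_t^y)
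\end{array}
\]
The last two pieces are the second and the first, run backwards with $y$ in place
of $x$. Each piece satisfies the continuity equation. Both marginals of $\kappa$
equal $\mu$ and the heat kernel is symmetric, so the $\kappa$-average of the
density is identically $1$ for every value of the parameter.

Let $e(s)$ be the $\kappa$-average of the kinetic energy
$\int_M(|\text{flux}|^2/\text{density})\,\mu$. On the first piece
$e=\mathcal I$, and on the second $e\le\e\,\mathcal I$. On the third, Proposition
\ref{prop:hypo} gives
\[
e\le C\e^{-1}\int\|p_t^x-p_t^y\|^2_{L^2}\,d\kappa\le C\e^{-1}t^{-2N}d_\kappa^2 .
\]
By \eqref{eq:fisher}, the integral of $e^{1/2}$ over all five pieces is at most
\[
\Lambda=C\big(t^{1/3}+\e^{1/2}+\e^{-1/2}t^{-N}d_\kappa\big).
\]

3) To obtain a generalized flow, choose $(x,y)$ with distribution $\kappa$, and
then a point with distribution $p_t^x\mu$. Move this point backwards through the
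first piece and forwards through the others, with the smooth velocity
flux/density. On the pieces with an infinite parameter range the velocity decays
exponentially with all derivatives. Their flows therefore converge to
diffeomorphisms, and the pieces can be joined. The resulting random curve is
horizontal and has expected length at most $\Lambda$, so almost surely it has
limits at both ends. Since $p_s^x\mu\to\delta_x$ and $p_s^y\mu\to\delta_y$, these
limits are $x$ and $y$.

Choose a positive continuous function on each piece which majorizes $e^{1/2}$, so
that the total integral is at most $2\Lambda$. Reparametrize the five pieces by
$[0,1]$, proportionally to the integral of this function. The change of time does
not depend on the particle, so we get a generalized incompressible flow with
endpoint distribution $\kappa$ and action at most $4\Lambda^2$.

If $0<d_\kappa\le1$, take $t=d_\kappa^{3/(3N+2)}$ and $\e=t^{2/3}$. Then
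$\D(\kappa)\le Cd_\kappa^{\alpha}$ with $\alpha=1/(3N+2)$. If $d_\kappa>1$, take
$t=\e=1$ and recall that $d_\kappa$ is at most the diameter of $M$. If
$d_\kappa=0$, the particles stay at rest.
\end{proof}

\subsection{Accessibility of measure-preserving maps}

\begin{thm}\label{thm:access}
Let $T:M\to M$ be a Borel map preserving $\mu$, and let $\e>0$. There is a smooth
divergence-free horizontal field $V$ on $[0,1)\times M$ whose flow satisfies
\[
\lim_{t\to1}\phi_t(x)=T(x)\quad\text{for almost all }x,
\qquad\text{and}\qquad \iint|V|^2\le\D(T)^2+\e .
\]
No such field has action less than $\D(T)^2$. In particular, all
measure-preserving maps are reached with uniformly bounded action.
\end{thm}

\begin{proof}
1) Let $S$ be any measure-preserving map. By Theorems \ref{thm:main} and
\ref{thm:ineq}, there are incompressible Moser flows whose actions tend to
$\D(S)^2$ and whose time-one-maps $\psi_j$ satisfy $\kappa_{\psi_j}\to\kappa_S$.
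This implies $d(\psi_j,S)\to0$ in $L^2$. Indeed, regard the maps as taking values
in a Euclidean space containing $M$. For every continuous vector function $f$ we
have $\|\psi_j-f\|_{L^2}\to\|S-f\|_{L^2}$, and the latter can be made arbitrarily
small. Using a cutoff in time, we may also assume that the velocities vanish near
$t=0$ and $t=1$.

2) Fix $\beta>0$ and put $S_0=T$. Given $S_j$, choose by step 1) a flow of action
at most $(\D(S_j)+2^{-j}\beta)^2$, with time-one-map $\psi_j$, and put
$S_{j+1}=S_j\circ\psi_j^{-1}$. Since
\[
\|d(\id,S_{j+1})\|_{L^2}=\|d(\psi_j,S_j)\|_{L^2},
\]
Theorem \ref{thm:ineq} allows us to make this choice so that both this norm and
$\D(S_{j+1})$ are at most $2^{-j-1}\beta$. The $j$-th flow then has action at most
$l_j^2$, where $l_0=\D(T)+\beta$ and $l_j=2^{1-j}\beta$ for $j\ge1$.

Let $l=\sum_jl_j=\D(T)+3\beta$. Run these flows one after another, the $j$-th in
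time $l_j/l$. The resulting field is smooth on $[0,1)\times M$, and its action is
at most $\sum_j l_j^2\cdot l/l_j=l^2$. So almost every trajectory has finite
length and converges as $t\to1$. The limit is $T(x)$, because
\[
\|d(\psi_j\circ\dots\circ\psi_0,T)\|_{L^2}=\|d(\id,S_{j+1})\|_{L^2}\to0 .
\]
It remains to take $\beta$ small.

3) Conversely, the trajectories of any field of finite action as in the statement
form a generalized incompressible flow with endpoint distribution $\kappa_T$.
Hence its action is at least $\D(T)^2$.
\end{proof}

\begin{rem}
This gives a nonholonomic Moser theorem with a prescribed time-one-map. Let
$\mu_0,\mu_1$ be volume forms, and let $T$ be \emph{any} Borel map with
$T_*\mu_0=\mu_1$. First run a Moser flow from $\mu_0$ to $\mu_1$, with velocity
vanishing near its final time and with time-one-map $\phi$. Then apply Theorem
\ref{thm:access}, with reference form $\mu_1$, to $T\circ\phi^{-1}$. We obtain a
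horizontal flow of finite action, smooth for $t<1$, whose densities form a smooth
path from $\mu_0$ to $\mu_1$, and which converges to $T$ almost everywhere.
\end{rem}

\begin{rem}\label{rem:open}
Even when $T$ is a diffeomorphism isotopic to the identity, the field in Theorem
\ref{thm:access} cannot in general be chosen smooth up to $t=1$. For $M=S^2$ and
$\tau=TM$, the group of area-preserving diffeomorphisms has infinite
$L^2$-diameter \cite{BS}, whereas $\D$ is bounded. We do not know whether, in
dimension at least three, $\dist^\tau(\id,\phi)=\D(\phi)$ for all $\phi$ in the
identity component when $M$ is simply connected. Nor do we know whether Theorem
\ref{thm:ineq} holds with $\alpha=1$ once $d$ is replaced by the subriemannian
distance, as the Euclidean result of \cite{SZ1} suggests.
\end{rem}

\end{document}
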